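\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Clock}{\mathbb{X}}
\newcommand{\Param}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lle}{\mathrel{\triangleleft}}
\newcommand{\stp}{\mathsf{stop}}

\title{Parametric updates in parametric timed automata:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
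\noindent
We consider the parametric timed automata of Andr\'e, Lime and Ramparison, in
which parameters may occur in guards and in clock updates, but only on edges
that update every clock. These authors showed that, for bounded rational
parameters, EF-emptiness is PSPACE-complete and the valuations reaching a given
location can be synthesized exactly. We give a short proof of both results, and
of their extension to stopwatches. Between two updates of all clocks, the dates
of a run obey a system of difference constraints, in whose graph the parameters
are attached to only two vertices. A simple cycle therefore collects at most
four parameters. This observation replaces the parametric difference bound
matrices and the parametric region automaton of the original proof.
\end{abstract}

\section{Introduction}

Timed automata (TAs) equip finite automata with clocks, and reachability of a
location in a TA is a PSPACE-complete problem~\cite{AD94}. In parametric timed
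automata (PTAs)~\cite{AHV93}, some constants are left unknown. The first
question is then EF-emptiness: is a given location unreachable for every value
of the parameters? It is undecidable~\cite{AHV93}, even when the parameters are
bounded rationals~\cite{Mil00}.

Andr\'e, Lime and Ramparison~\cite{ALR21} found a decidable class, the
\emph{R-U2P-PTAs}. A clock may be compared with a parameter or set to a
parameter, provided that the edge doing so updates all the clocks. Their main
result is that EF-emptiness is PSPACE-complete for bounded R-U2P-PTAs, and that
the set of valuations reaching the location is
computable~\cite[Theorem~6.4 and Corollary~6.5]{ALR21}.

Their proof partitions the parameter valuations into finitely many regions, and
shows that valuations in the same region allow the same paths. To this end it
introduces two kinds of parametric difference bound matrices (p--PDBMs), proves
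them stable and correct under updates and time elapsing, studies their
intersection with guards, and assembles them into a parametric region
automaton. This takes up most of a 67-page article.

\subsection{Contribution}

We prove the same result without any symbolic representation of sets of clock
valuations. Instead, we fix a path and ask for which valuations its edges can
be given dates. However long the path is, the answer is a conjunction of
constraints
\[
  q_1-q_2+q_3-q_4\leq k \qquad\text{or}\qquad q_1-q_2+q_3-q_4< k,
\]
where $k$ is an integer and each $q_i$ is a parameter or~$0$
(Theorem~\ref{thm:paths}). The reason is that a simple cycle in a graph visits
each of two given vertices at most once. These constraints cut a bounded domain
into finitely many regions, and Cramer's rule gives a point of polynomial size
in each. PSPACE-completeness (Theorem~\ref{thm:main}) and exact synthesis
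(Corollary~\ref{cor:synthesis}) follow.

We also recover the two extensions given in~\cite{ALR21}: unbounded parameters
in updates (Remark~\ref{rem:unbounded}) and stopwatches
(Theorem~\ref{thm:stop}). The only result on automata that we use is the
classical one for TAs \emph{without} parameters (Fact~\ref{fact:TA}), on which
the original proof relies as well.

\subsection{Related work}

The model, the statements, and the plan of testing one valuation per parameter
region are due to~\cite{ALR21}. The restriction on updates goes back to the
reset-PTAs of Andr\'e, Lime and Roux (see~\cite{ALR22}), where clocks are only
reset to~$0$. There, EF-emptiness is decided for bounded parameters by looking
at integer valuations, which does not yield the set of rational solutions.

The closest technique is that of Quaas, Shirmohammadi and Worrell~\cite{QSW17}.
They show, by induction on the operations on difference bound matrices, that
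the entries arising from a given initial clock valuation are each an integer
plus a difference of two initial values. Our count of parameters on a cycle
plays the same role. Their aim is the theorem of Comon and Jurski~\cite{CJ99}
that the reachability relation of a TA is definable in linear arithmetic; a
shorter proof, based on zones and Parikh's theorem, is in~\cite{FQSW20}. One
could apply that theorem between consecutive updates of all clocks. This would
move the work into its proof, and the resulting formulas, of exponential size,
would not directly give a PSPACE bound. We do not use it.

Our tools are standard. Finding dates for a path of a TA by solving difference
constraints is studied by Alur, Kurshan and Viswanathan~\cite{AKV98}. Runs of
one-clock PTAs are cut at resets in, e.g.,~\cite{AAL24}. Lemma~\ref{lem:cycles}
is the textbook negative cycle criterion~\cite[Section~24.4]{CLRS09}, with
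strict inequalities allowed, and Lemma~\ref{lem:small} is the usual size
estimate for vertices of polyhedra~\cite[Chapter~10]{Sch86}; we include their
proofs. Storing the value of a stopped clock in the location is an idea
from~\cite{HKPV98}. What we add is the observation that, in an R-U2P-PTA, the
parameters sit at two vertices of the constraint graph, and that this is enough.

\subsection{Outline}

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:paths}
describes the valuations for which a path is feasible.
Section~\ref{sec:decidability} derives the main result, and
Section~\ref{sec:stop} adds stopwatches. Section~\ref{sec:conclusion} discusses
the role of the hypotheses.

\section{Preliminaries}\label{sec:prelim}

Let $\Clock$ be a finite set of \emph{clocks} and $\Param$ a set of $M$
\emph{parameters}. We let ${\lle}$ range over $\{<,\leq\}$ and ${\bowtie}$ over
$\{<,\leq,\geq,>\}$. A \emph{term} is an element of $\Z\cup\Param$. A
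\emph{guard} is a conjunction of inequalities $x\bowtie z$, with $x$ a clock
and $z$ a term. An \emph{update} is a partial function
$u:\Clock\rightharpoonup\N\cup\Param$. A (parameter) \emph{valuation} is a
function $v:\Param\to\Q_{\geq0}$. It extends to sums and differences of terms,
with $v(k)=k$ for $k\in\Z$.

\begin{defi}[R-U2P-PTA~\cite{ALR21}]
An \emph{R-U2P-PTA} $\A$ over $\Clock$ and $\Param$ consists of a finite set
$L$ of locations, an initial location $\ell_0$, and finitely many edges
$\langle\ell,g,a,u,\ell'\rangle$, each with a source $\ell$, a guard $g$, an
action label $a$, an update $u$ and a target $\ell'$. Call an edge \emph{total}
if its update is defined on every clock. It is required that
\begin{center}
every edge whose guard or update contains a parameter is total.
\end{center}
$\A$ is \emph{bounded} if it comes with a domain
$\Delta=\{v\mid a_p\leq v(p)\leq b_p\text{ for all }p\in\Param\}$, where
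$a_p,b_p\in\N$.
\end{defi}

Integers are written in binary. We let $K$ be the least positive integer that
bounds the absolute values of the integers in~$\A$, including the $a_p$
and~$b_p$.

\begin{defi}[semantics]
Let $v$ be a valuation. A state of the instantiated automaton $v(\A)$ is a pair
$(\ell,w)$ with $\ell\in L$ and $w:\Clock\to\R_{\geq0}$. An edge
$\langle\ell,g,a,u,\ell'\rangle$ leads from $(\ell,w)$ to $(\ell',w')$ if, for
some delay $d\in\R_{\geq0}$,
\begin{enumerate}
\item $w(x)+d\bowtie v(z)$ for every inequality $x\bowtie z$ of $g$, and
\item $w'(x)=v(u(x))$ if $u(x)$ is defined, and $w'(x)=w(x)+d$ otherwise.
\end{enumerate}
A \emph{run} is a sequence of such steps starting from $(\ell_0,\vec0)$.
\end{defi}

A \emph{path} is a finite sequence of consecutive edges starting at~$\ell_0$.
It is \emph{feasible for $v$} if it is the sequence of edges of a run of
$v(\A)$. A location is \emph{reachable} in $v(\A)$ if some path feasible for
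$v$ ends there. The \emph{EF-emptiness problem} takes a bounded R-U2P-PTA $\A$
and a location $\ell$, and asks whether the set
\[
  \mathsf{EF}(\A,\ell)=\{v\in\Delta\mid \ell\text{ is reachable in }v(\A)\}
\]
is empty. The \emph{synthesis problem} is to compute this set.

When $\Param=\emptyset$, we have a TA with updates to integer constants, which
we simply call a TA.

\begin{fact}[\cite{AD94,BDFP04}]\label{fact:TA}
Reachability of a location in a TA is PSPACE-complete. More precisely, it
amounts to reachability in the region graph, whose vertices are pairs of a
location and a clock region. A clock region can be stored in space polynomial
in $|\Clock|$ and $\log K$, and one can check in polynomial space whether a
given edge leads from one given clock region to another.
\end{fact}

\section{Feasible paths and parameter regions}\label{sec:paths}

In this section $\A$ is an R-U2P-PTA, bounded or not.

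\begin{defi}[parameter regions]
Let
\[
  \Lambda=\{q_1-q_2+q_3-q_4\mid q_1,q_2,q_3,q_4\in\Param\cup\{0\}\}.
\]
A \emph{short constraint} is an inequality $\lambda\lle k$ with
$\lambda\in\Lambda$ and $k\in\Z$. Two valuations $v,v'$ are in the same
\emph{parameter region} if they satisfy the same short constraints, that is, if
$v(\lambda)-k$ and $v'(\lambda)-k$ have the same sign (negative, zero or
positive) for all $\lambda\in\Lambda$ and $k\in\Z$.
\end{defi}

We view a finite system of \emph{difference constraints} $t_j-t_i\lle c$ as a
directed graph, with loops and parallel arcs allowed. Each constraint is an arc
from $i$ to $j$ of weight $c$, called \emph{strict} if ${\lle}$ is~$<$. A cycle
is \emph{simple} if it enters no vertex twice.

\begin{lem}[cycle criterion]\label{lem:cycles}
The system has a real solution iff every simple cycle has non-negative weight,
and positive weight if it contains a strict arc.
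\end{lem}

\begin{proof}
Adding the constraints along a cycle shows that the condition is necessary.
Conversely, lower the weight of each strict arc by $\varepsilon>0$, chosen so
small that the finitely many simple cycles keep a non-negative weight. Removing
a simple cycle from a walk then never increases its weight. So among the walks
ending in~$j$, the empty one included, there is one of least weight; let $t_j$
be that weight. Appending an arc from $i$ to $j$ to a least walk ending in $i$
gives $t_j\leq t_i+c$, and $t_j\leq t_i+c-\varepsilon$ if the arc is strict.
\end{proof}

\begin{thm}[feasibility of a path]\label{thm:paths}
The set of valuations for which a given path of $\A$ is feasible is defined by
a finite conjunction of short constraints. In particular, valuations in the
same parameter region have the same feasible paths.
\end{thm}

\begin{proof}
Cut the path after each total edge, and call the non-empty pieces
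\emph{blocks}. The clock values on entering a block depend only on $v$ and on
the total update that precedes it (for the first block, the update of all
clocks to~$0$). Hence the path is feasible iff each block can be executed from
its own entry state, and it suffices to treat one block.

Let $e_1\cdots e_n$ be a block, $u_i$ the update of $e_i$, and $u_0$ the total
update preceding the block. Let $t_0$ be the date at which the block is entered
and $t_i$ the date at which $e_i$ is taken. Consider an inequality $x\bowtie z$
in the guard of~$e_i$. Let $j<i$ be the largest index such that $u_j(x)$ is
defined, and let $z'=u_j(x)$. When the guard is tested, the value of $x$ is
$z'+t_i-t_j$, so the inequality reads
\begin{equation}\label{eq:dates}
  t_i-z\;\bowtie\;t_j-z'.
\end{equation}
The conditions $t_i\geq t_{i-1}$ have the same form, with $z=z'=0$. The block
can be executed in $v(\A)$ iff all these inequalities, with the terms evaluated
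by $v$, have a common solution. Now $e_1,\dots,e_{n-1}$ are not total, so they
contain no parameter. Therefore:
\begin{equation}\label{eq:key}
  \text{in each side $t_i-z$ of an inequality, $z$ is an integer unless
  $i\in\{0,n\}$.}
\end{equation}

After exchanging sides if necessary, each inequality has the form
$t_j-z\lle t_i-z'$. This is an arc from $i$ to $j$ of weight $z-z'$: the term
at its head minus the term at its tail. Only the values of the weights depend
on~$v$, not the graph. A simple cycle enters and leaves each of the vertices
$0$ and $n$ at most once. By~\eqref{eq:key}, at most two parameters are added
and at most two are subtracted in its weight, which is thus $k-\lambda$ for
some $k\in\Z$ and $\lambda\in\Lambda$. The condition that
Lemma~\ref{lem:cycles} puts on this cycle is the short constraint
$\lambda\leq k$, or $\lambda<k$ if the cycle contains a strict arc.
\end{proof}

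\begin{exa}
Suppose that a block $e_1e_2$ is entered with $x:=p_1$ and $y:=p_2$, that $e_1$
has guard $x=1$ and update $x:=0$, and that $e_2$ has guard
$x\geq p_3\wedge y\leq p_4$. Besides $t_0\leq t_1\leq t_2$, the system is
\[
  t_1-1=t_0-p_1,\qquad t_2-p_3\geq t_1-0,\qquad t_2-p_4\leq t_0-p_2.
\]
The cycle $0\to2\to1\to0$ has weight $(p_4-p_2)+(0-p_3)+(p_1-1)$, and gives
$p_2-p_1+p_3-p_4\leq-1$. Together with $p_1\leq1$, this is the exact condition
for executing the block. So four parameters can indeed be needed.
\end{exa}

The next remark is only for comparison, and is not used afterwards.

\begin{rem}
The counterpart of Theorem~\ref{thm:paths} is~\cite[Theorem~6.3]{ALR21}. It is
stated for other parameter regions, and adds that corresponding states of the
two runs lie in a common p--PDBM. Our argument gives that statement too.

First, each region of~\cite{ALR21} lies within one of ours. Indeed, it fixes
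the integer parts of the parameters and, among other comparisons, the truth of
$d_1\leq d_2+d_3$ whenever each $d_i$ is $1$ or a difference of the fractional
parts of two elements of $\Param\cup\{0\}$. Given the integer parts,
$\lambda-k=\alpha+\beta-m$ for two such differences $\alpha,\beta$ and a fixed
$m\in\Z$. Only $m\in\{-1,0,1\}$ matters, since $|\alpha+\beta|<2$. Then
$m\leq\alpha+\beta$ is one of the fixed comparisons (for $m=-1$, write it
$-\alpha\leq\beta+1$). So is the reverse inequality, after negating
$\alpha$, $\beta$ and~$m$.

Second, the value of a clock after $e_i$ is $t_i-(t_j-z)$, where $z$ is the
term last assigned to it, at step $j\leq i$. Comparing this value, or the
difference of two such values, with an integer gives an inequality of the
form~\eqref{eq:dates} satisfying~\eqref{eq:key}, up to an additive integer.
Given a run, add to the system finitely many such inequalities that fix, after
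each edge, the integer parts of its clocks, the order of their fractional
parts, and which of these are zero. Simple cycles still have weights
$k-\lambda$, so these data can be reproduced for every valuation of the
parameter region. They define a p--PDBM with constant entries.
\end{rem}

\section{Decidability of EF-emptiness and synthesis}\label{sec:decidability}

From now on $\A$ is bounded. The domain $\Delta$ is defined by short
constraints, so it is a union of parameter regions. If $v\in\Delta$, then
$|v(\lambda)|\leq2K$ for all $\lambda\in\Lambda$. The region of $v$ is
therefore defined by the signs of the finitely many expressions
\begin{equation}\label{eq:signs}
  \lambda-k\qquad(\lambda\in\Lambda,\ k\in\Z,\ |k|\leq2K).
\end{equation}
Let $B=(M+1)!\,(2K)^{M+1}$.

\begin{lem}[small valuations]\label{lem:small}
Every parameter region included in $\Delta$ contains a valuation $r/N$, where
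$r\in\N^{\Param}$ and $N\in\{1,\dots,B\}$.
\end{lem}

\begin{proof}
Let $v$ be in the region. Consider the polyhedron of the points
$(r,N)\in\R^{\Param}\times\R$ such that $r\geq0$, $N\geq1$ and, for each
expression in~\eqref{eq:signs},
\[
  r(\lambda)-kN\leq-1,\qquad r(\lambda)-kN=0\qquad\text{or}\qquad
  r(\lambda)-kN\geq1,
\]
according as $v(\lambda)-k$ is negative, zero or positive. For each of its
rational points, $r/N$ is in the region of~$v$. The polyhedron is closed under
multiplication by any factor~$\geq1$.

It contains $(Nv,N)$ for large $N$ and lies in the non-negative orthant, so it
has a vertex. This vertex is the unique solution of $M+1$ of the constraints
taken as equalities. Their coefficients and right-hand sides are integers of
absolute value at most~$2K$. By Cramer's rule, the coordinates of the vertex
are of the form $D_i/D$, where $D\neq0$ and the $D_i$ are integers and
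$|D_i|\leq B$. Multiplying the vertex by $|D|$ gives the required point.
\end{proof}

\begin{thm}[{\cite[Theorem~6.4]{ALR21}}]\label{thm:main}
For bounded R-U2P-PTAs, EF-emptiness is PSPACE-complete.
\end{thm}

\begin{proof}
Hardness holds already for $\Param=\emptyset$, by Fact~\ref{fact:TA} and the
closure of PSPACE under complement. For membership, enumerate the pairs
$(r,N)\in\N^{\Param}\times\{1,\dots,B\}$ such that $v=r/N$ is in~$\Delta$. Each
has polynomial size, since its entries are at most $KB$. Multiplying all
constants of $v(\A)$ by $N$ only changes the unit of time, and gives a TA of
polynomial size. Test whether $\ell$ is reachable in it by Fact~\ref{fact:TA},
reusing the same space for every pair. By Theorem~\ref{thm:paths} and
Lemma~\ref{lem:small}, $\mathsf{EF}(\A,\ell)$ is empty iff all the tests fail.
\end{proof}

\begin{cor}[{\cite[Corollary~6.5]{ALR21}}]\label{cor:synthesis}
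For a bounded R-U2P-PTA $\A$ and a location $\ell$, the set
$\mathsf{EF}(\A,\ell)$ is computable, as a finite disjunction of conjunctions
of linear constraints.
\end{cor}

\begin{proof}
In the same enumeration, output for each successful $v$ the conjunction that
gives the signs at $v$ of the expressions~\eqref{eq:signs}. It defines the
region of~$v$. By Theorem~\ref{thm:paths} and Lemma~\ref{lem:small}, the union
of these regions is $\mathsf{EF}(\A,\ell)$.
\end{proof}

\begin{rem}\label{rem:unbounded}
As noted in~\cite{ALR21}, one may allow $b_p=\infty$ for the parameters $p$
that occur in no guard. Define $K$ from the remaining integers, so that guards
compare clocks only with values at most~$K$. A clock set to a value above $K$
stays above $K$ until its next update. Hence replacing each such $v(p)$ with
$\min(v(p),K+1)$ does not change the feasible paths. It suffices to solve the
problem with $b_p=K+1$ and, for synthesis, to take the inverse image of the
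result under this piecewise affine map.
\end{rem}

\section{Parametric updates and stopwatches}\label{sec:stop}

\begin{defi}[S-R-U2P-PTA~\cite{ALR21}]
An \emph{S-R-U2P-PTA} is an R-U2P-PTA with a map $\stp:L\to2^{\Clock}$ such
that every edge from $\ell$ to $\ell'$ with $\stp(\ell)\neq\stp(\ell')$ is
total. During a delay in $\ell$, the clocks of $\stp(\ell)$ keep their values.
\end{defi}

\begin{thm}[{\cite[Theorem~7.2 and Corollary~7.3]{ALR21}}]\label{thm:stop}
Theorem~\ref{thm:main} and Corollary~\ref{cor:synthesis} also hold for bounded
S-R-U2P-PTAs.
\end{thm}

\begin{proof}
The same clocks are stopped during all the delays of a block, because
$e_1,\dots,e_{n-1}$ are not total. For a stopped clock,
inequality~\eqref{eq:dates} is replaced by $z'\bowtie z$, which involves no
date and is already a short constraint. The rest of the system is treated as
before, so Theorem~\ref{thm:paths} still holds. Lemma~\ref{lem:small} is
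unaffected.

It remains to decide reachability in polynomial space once the parameters are
instantiated and the constants scaled to integers. A stopped clock has been
stopped ever since its last update, or since the start. Its value is thus $0$
or a constant of some update. Record the values of the stopped clocks in the
location, evaluate the inequalities on stopped clocks from this record, and let
all clocks run. The wrong values that stopped clocks now acquire are never
tested, since an edge that restarts a clock also updates it.

We obtain a TA with the same clocks and no new constant. It may have
exponentially many locations, but each has polynomial size and its outgoing
edges are computable in polynomial time. By Fact~\ref{fact:TA}, we can guess a
walk in its region graph one vertex at a time in polynomial space. We conclude
with $\mathrm{NPSPACE}=\mathrm{PSPACE}$~\cite{Sav70}.
\end{proof}

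\section{Conclusion and perspectives}\label{sec:conclusion}

The proof separates the roles of the two hypotheses. Total updates make the
blocks of a path independent, and confine the parameters to the two ends of
each block. In an unrestricted PTA, a parameter may sit at every vertex of the
constraint graph, and a simple cycle may collect arbitrarily many copies of it.
Boundedness serves only to limit the integer $k$ in a short constraint.

Theorem~\ref{thm:paths} holds without any bound. To treat unbounded parameters
in guards by the same method, it would therefore be enough to bound the integer
parts of one successful valuation. We have not addressed this question here.

\end{document}
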